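\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Density of ancient solutions to the Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\ge 2$, every closed connected embedded hypersurface in $\R^{n+1}$ is a smooth limit of time slices of compact ancient weak solutions (unit-regular Brakke flows) to the Mean Curvature Flow. For $n\ge 3$ we also prove that time slices of smooth ancient entire graphs are dense among all entire graphs.
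\end{abstract}


\maketitle

\section{Introduction}

A family of hypersurfaces $\{M_t\}$ in $\R^{n+1}$ is a Mean Curvature Flow (MCF) if its normal velocity equals its mean curvature vector $\vec H$. When $n=1$ one speaks of the Curve Shortening Flow (CSF). A solution is ancient if it exists on an interval $(-\infty,T)$. Since the equation cannot in general be solved backward in time, one expects ancient solutions to be rare.

Under additional hypotheses they are. The convex ancient solutions to the CSF are classified in \cite{DHS}, \cite{BLT}, and the embedded ones of finite entropy in \cite{CSSZ}. In higher dimensions a long series of works, including \cite{ADS}, \cite{BC}, \cite{CHH}, has led to the classification of ancient flows asymptotic to cylinders \cite{BL}.

Much less is known without such hypotheses. Chini and M{\o}ller \cite{CM} show that the convex hulls of the time slices of a properly immersed ancient solution fill a hyperplane, a slab, a halfspace or the whole space. There are also many examples. Angenent and You \cite{AY} glue finitely many Grim Reapers, and Ma \cite{Ma} glues infinitely many to obtain compact immersed solutions spanning a halfplane. Compact embedded curves of infinite entropy are constructed in \cite{Cha}, \cite{ZOKA}. Ancient flows emanating from unstable minimal hypersurfaces are constructed in \cite{ChM}, \cite{MP}, \cite{Han}, \cite{CHL}.

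Ma \cite{Ma} doubts that all ancient solutions can be classified, and asks which geometric conditions would make a classification possible. Behind this lies a more basic question: what does being ancient, by itself, say about the shape of a hypersurface? We show that for weak solutions, up to an arbitrarily small smooth perturbation, it says nothing. Let $P\subset\R^3$ be the triply periodic minimal surface known as the Schwarz P surface.

\begin{thm}\label{closed}
Let $n\ge 2$ and let $\Sigma\subset\R^{n+1}$ be a smooth, closed, connected, embedded hypersurface. There is a sequence of ancient unit-regular integral Brakke flows, with supports $\{M^k_t\}$, such that
\begin{enumerate}
\item $M^k_t$ is compact for all $k$ and $t$;
\item for $t$ near $0$, each flow is a classical MCF of closed embedded hypersurfaces with multiplicity one, and $M^k_0\to\Sigma$ in $C^\infty$ as $k\to\infty$;
\item as $t\to-\infty$, each flow converges locally smoothly, with multiplicity one, to a hypersurface similar to $P\times\R^{n-2}$.
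\end{enumerate}
\end{thm}

In particular, every isotopy class of closed connected hypersurfaces, such as that of a knotted torus in $\R^3$, occurs as a smooth time slice of a compact ancient flow. A unit-regular flow agrees with the classical solution as long as the latter exists. Hence every classical MCF of closed connected embedded hypersurfaces on a compact time interval is a smooth limit of ancient flows. By (3) our flows have infinite entropy, so they do not conflict with the classification theorems.

The flows in Theorem \ref{closed} may be singular before time $0$. When $n=2$ they must be, because the genus is unbounded as $t\to-\infty$. For graphs the same construction gives classical solutions.

\begin{thm}\label{graph}
Let $n\ge 3$ and $f\in C^\infty(\R^n)$. There are smooth functions $u_k:\R^n\times\R\to\R$ whose graphs move by the MCF, such that $u_k(\cdot,0)\to f$ in $C^\infty_{loc}$. If $f$ is $\Z^n$-periodic, the $u_k$ can be chosen $\Z^n$-periodic.
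\end{thm}

Thus in these dimensions no nontrivial closed condition on the local geometry, such as a differential Harnack inequality, holds on all smooth ancient solutions. By contrast, an ancient entire graph of bounded slope is a hyperplane, by the estimates in \cite{EH}. We do not prove Theorem \ref{graph} for $n=2$. Nor do we decide which closed hypersurfaces are limits of closed ancient solutions that are smooth at all times.

Here is the idea of the construction. The minimal hypersurface $N=P\times\R^{n-2}$ divides space into two interlaced regions. It is unstable: if it is pushed slightly into one region, that region disappears in finite time. We push $N$ with an amplitude $\zeta$ which solves the linearized equation and varies only on a large scale $1/\epsilon$. On this scale the linearized equation resembles a heat equation, and ancient solutions of the heat equation approximate any function at time $0$. So we can make $\zeta(x,0)$ essentially a multiple of $h(\epsilon x)$, where $h$ is positive inside $\Sigma$ and negative outside. The resulting flow behaves as follows.
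\begin{itemize}
\item Near any given point, $M_t$ is a small graph over $N$ when $t\ll0$.
\item Where $|\zeta|$ becomes large, one of the two regions disappears, and the sign of $\zeta$ decides which. Far from the origin this has already happened, so $M_t$ is compact.
\item At $t=0$, what is left lies within a bounded distance of $\{h(\epsilon x)=0\}$.
\end{itemize}
We then rescale by $\epsilon$. This mechanism is analogous to the generation of interfaces from the unstable state of the Allen--Cahn equation \cite{Che}. The linear approximation is a simple instance of the parabolic Runge theorems, see \cite{EGP}.

As in \cite{AY}, \cite{Ma}, \cite{MP}, the ancient solution is a limit of flows starting at earlier and earlier times. The first new difficulty is that our flows pass through singularities about which we know nothing, so the $C^0$ estimates must rest on the comparison principle alone. The second is that such estimates cannot distinguish one sheet near $\Sigma$ from several. To exclude extra sheets we use Alexandrov reflection (see \cite{CG}). The moving plane method is not available, because the mirror planes of $P$ are discrete. We show instead that a single mirror suffices, by comparing the forces which the hypersurface exerts across it.

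Section \ref{linear} treats the linearized equation, and section \ref{estimates} contains the estimates and the construction of the ancient flows. Extra sheets are excluded in section \ref{reflection}. The two theorems are proved in section \ref{proofs}.

\section{Ancient solutions to the linearized equation}\label{linear}

We start by collecting what we need about weak solutions. Closed sets converge in the local Hausdorff sense, and $\limsup Z_k$ is the set of subsequential limits of points $z_k\in Z_k$.

A \emph{weak set flow} is a closed set $K\subset\R^{n+1}\times[t_0,\infty)$ whose slices $K_t$, once disjoint from a closed embedded classical MCF, remain disjoint from it. The \emph{level set flow} $F_t(Z)$ is the largest weak set flow starting from the closed set $Z$. The maps $F_t$ form a semigroup, preserve inclusions and commute with translations. We use the following facts, for which see \cite{HW}.
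\begin{enumerate}
\item[(W1)] $\operatorname{dist}(x,K_t)^2\ge \operatorname{dist}(x,K_s)^2-2n(t-s)$ for $s\le t$. In particular, every point of $K$ after time $t_0$ is a limit of earlier points of $K$.
\item[(W2)] Consider a smooth family of hypersurfaces passing through $(x,t)$, with $t>t_0$. Suppose that near $(x,t)$ and at earlier times $K$ lies on one side of them, and that at $(x,t)$ they move toward the other side strictly faster than the MCF. Then $x\notin K_t$.
\item[(W3)] Limits of weak set flows are weak set flows. Together with (W1), this shows that if $\limsup Z_k\subset Z$ and $t_k\to t\ge0$, then $\limsup F_{t_k}(Z_k)\subset F_t(Z)$.
\end{enumerate}

All Brakke flows $\{\mu_t\}$ below are integral. The spacetime support $M$, with slices $M_t$, is a weak set flow. The flow is \emph{unit-regular} if it is smooth near every spacetime point of Gaussian density one. For the following facts see \cite{Br}, \cite{I}, \cite{W}, \cite{SW}.
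\begin{enumerate}
\item[(B1)] If $0\le\chi\in C^2_c$ and $s\le t$, then
$$\int\chi\,d\mu_t\le\int\chi\,d\mu_s+C(\chi)\int_s^t\mu_\tau(\operatorname{spt}\chi)\,d\tau .$$
Given $R,T$, there are $R',C$ with $\mu_t(B_R(x))\le C\mu_s(B_{R'}(x))$ whenever $0\le t-s\le T$.
\item[(B2)] A sequence of flows with locally uniformly bounded mass subconverges to a Brakke flow, and after the initial time the supports converge. For almost every $t$, a further subsequence of the slices converges as varifolds, with $\int|\vec H|^2$ locally bounded. Limits of unit-regular flows are unit-regular, and the convergence is smooth wherever the limit is smooth with multiplicity one.
\item[(B3)] Let $\{\Sigma_t\}$ be a connected, properly embedded classical MCF on an open time interval, and suppose $M_t\subset\Sigma_t$. By Brakke's perpendicularity theorem and the constancy theorem, $\mu_t=\theta(t)\Hn|_{\Sigma_t}$ for almost every $t$, with $\theta(t)$ an integer. If $M_t=\Sigma_t$ for all $t$, then $\theta\ge1$. If $\theta=1$ almost everywhere, then $\mu_t=\Hn|_{\Sigma_t}$ for all $t$.
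\item[(B4)] (Elliptic regularization.) Let $\Omega$ be a smooth compact domain. For $\sigma>0$, let $E^\sigma\subset\R^{n+1}\times\R_z$ be any minimizer of
$$\int_{\partial^*E\cap\{z\ge0\}}e^{-z/\sigma}\,d\mathcal H^{n+1}$$
among sets which agree with $\Omega\times\R$ in $\{z<0\}$. In $\{z>0\}$, $\partial E^\sigma$ is smooth off a closed set of codimension at least $7$, and its translates by $-\sigma^{-1}(t-t_0)e_z$ form a Brakke flow. As $\sigma\to0$, these flows subconverge to the product with $\R$ of a unit-regular flow $\{\mu_t\}_{t\ge t_0}$ with $\mu_{t_0}=\Hn|_{\partial\Omega}$.
\end{enumerate}
In (B4) there is also a region in spacetime with initial slice $\Omega$, whose boundary after time $t_0$ lies in $M$ (the enhanced motion of \cite{I}). Adjoining $M$ to this region and to its complement gives weak set flows $K^+$ and $K^-$, starting from $\Omega$ and $\overline{\R^{n+1}\setminus\Omega}$. They cover spacetime, and $K^+\cap K^-=M$.

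Next we describe $N=P\times\R^{n-2}$. Let $r$ be the reflection in $\Pi=\{x_1=0\}$. The surface $P$ is connected, embedded, minimal and not flat. It is invariant under $\Z^3$ and $r$, and these symmetries preserve each of its two sides \cite{Me}. Fix a unit normal $\nu$ of $N$. Let $\lambda$ be the largest eigenvalue of $L=\Delta_N+|A_N|^2$ on the closed manifold $N/\Z^{n+1}$, and let $\varphi>0$ be its eigenfunction. Then $\lambda>0$, and $\varphi$ is $r$-invariant and depends only on $x_1,x_2,x_3$. We have
$$L(\varphi f)=\varphi\,(\cL f+\lambda f),\qquad \cL f:=\Delta_Nf+2\nabla\log\varphi\cdot\nabla f .$$

For a small $s_0>0$, the map $(p,s)\mapsto p+s\varphi(p)\nu(p)$, $|s|<4s_0$, parametrizes a tubular neighborhood of $N$, with nearest point projection $q$. By truncating the coordinate $s$ we obtain a smooth function $\rho:\R^{n+1}\to[-1,1]$ which equals $s$ where $|s|\le 2s_0$ and satisfies $|\rho|>2s_0$ elsewhere. It has the same symmetries as $\varphi$. We call a function $f$ on $\R^{n+1}$ \emph{fibred} if $f=f\circ q$ on $\{|\rho|<s_0\}$, and we write $[f]=|f|+|\nabla f|+|\nabla^2f|$. All statements below remain true when $\nu$, and hence $\rho$, changes sign.

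\begin{lem}\label{barrier}
There are $s_1\in(0,s_0)$ and $C_0>0$ with the following property. Let $f(\cdot,t)$ be smooth and fibred, let $\rho(x)=f(x,t)\in(-s_0,s_0)$, and suppose that at $(q(x),t)$
\begin{equation}\label{strict}
[f]<s_1,\qquad \partial_tf-\cL f-\lambda f>C_0[f]^2 .
\end{equation}
If a weak set flow $K$ starts before time $t$, and $\rho\le f$ at all its earlier points near $(x,t)$, then $x\notin K_t$.
\end{lem}

\begin{proof}
Locally $\{\rho=f\}$ is the normal graph of $\psi=\varphi f$ over $N$. Since $N$ is minimal and periodic, the MCF for normal graphs reads $\partial_t\psi=L\psi+Q$, where $|Q|\le C[\psi]^2$ if $[\psi]$ is small. For suitable $s_1,C_0$, condition (\ref{strict}) gives $\partial_t\psi>L\psi+Q$, and (W2) applies.
\end{proof}

\begin{lem}\label{periodic}
\begin{enumerate}
\item If $f=f(t)$ satisfies (\ref{strict}) on $[t_1,t_2]$, $t_1<t_2$, then
$$F_{t_2-t_1}(\{\rho\le f(t_1)\})\subset\{\rho<f(t_2)\}.$$
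\item For every $s>0$, the set $F_t(\{\rho\le-s\})$ is empty for large $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For small $\kappa>0$, the function $\tilde f=f+\kappa(t_1+t_2-2t)$ also satisfies (\ref{strict}). The flow is periodic and initially disjoint from $\{\rho\ge\tilde f\}$. If it met this set, it would do so at a first time, and at a point where $\rho=\tilde f$ by (W1). This contradicts Lemma \ref{barrier}.

(2) We may assume that $s$ is small. Let $Z=\{\rho\le-s\}$. Part (1) with $f=-se^{\lambda t/2}$ gives $F_1(Z)\subset\{\rho<-se^{\lambda/2}\}$. So there is $d>0$ with $F_1(Z)+v\subset Z$ for all $|v|\le d$. By induction, $F_k(Z)+v\subset Z$ for all $|v|\le kd$. Indeed, if $|v_1|\le(k-1)d$ and $|v_2|\le d$, then
$$F_k(Z)+v_1+v_2=F_1\big(F_{k-1}(Z)+v_1\big)+v_2\subset F_1(Z)+v_2\subset Z .$$
Every ball of radius $\sqrt{n+1}$ meets $N$, so $F_k(Z)=\emptyset$ once $kd>\sqrt{n+1}$.
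\end{proof}

We now construct Bloch waves, which play the role of exponential solutions of the heat equation.

\begin{lem}\label{bloch}
For small $\xi\in\mathbb C^{n+1}$ there is a smooth fibred function
$$w_\xi(x,t)=e^{\xi\cdot x+\omega(\xi)t}\,p_\xi(x)$$
which solves $\partial_tw_\xi=\cL w_\xi$ on $N$. Here $p_\xi$ is $\Z^{n+1}$-periodic, depends only on $x_1,x_2,x_3$, and
\begin{equation}\label{blochbound}
|\omega(\xi)|+\|p_\xi-1\|_{C^2}\le C|\xi| .
\end{equation}
Moreover $w_{\bar\xi}=\overline{w_\xi}$ and $w_{r\xi}(x,t)=w_\xi(rx,t)$. For small $\epsilon>0$,
\begin{equation}\label{odd}
w_{\epsilon e_1}\ge w_{-\epsilon e_1}\quad\text{in }\{x_1\ge0\}.
\end{equation}
\end{lem}

\begin{proof}
The operator $\cL_\xi=e^{-\xi\cdot x}\cL e^{\xi\cdot x}$ has periodic coefficients, which are polynomials in $\xi$. On $N/\Z^{n+1}$, the operator $\cL_0=\cL$ is self-adjoint with respect to $\varphi^2\,d\Hn$, and its kernel consists of the constants. By the implicit function theorem, the equations $\cL_\xi p=\omega p$ and $\int(p-1)\varphi^2=0$ have a unique solution $(\omega,p)$ near $(0,1)$, which depends smoothly on $\xi$. This defines $w_\xi$ on $N$. The symmetries follow from uniqueness.

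The quotient $v=w_{-\epsilon e_1}/w_{\epsilon e_1}$ is independent of $t$, and solves
$$\cL v+2\nabla\log w_{\epsilon e_1}\cdot\nabla v=0$$
on $N$. It is periodic in $x_2,\dots,x_{n+1}$, equals $1$ on $N\cap\Pi$, and tends to $0$ as $x_1\to\infty$. So (\ref{odd}) holds on $N$ by the maximum principle.

Finally let $\beta=\beta(\rho)\in[0,1]$ be a cutoff which is $1$ for $|\rho|\le s_0$ and $0$ for $|\rho|\ge2s_0$. Extend $w_\xi$ to $\R^{n+1}$ as $\beta\,w_\xi\circ q+(1-\beta)e^{\xi\cdot x+\omega t}$. All the properties persist. For (\ref{odd}), note that $q$ preserves $\{x_1\ge0\}$ because $N$ is symmetric.
\end{proof}

The next definition pairs a solution $\zeta$ of the linearized equation with a slowly varying majorant $a$.

\begin{dfn}\label{admissible}
Let $0<\eta\le\min\{1,\lambda/2\}$. A pair $(\zeta,a)$ of smooth fibred real functions on $\R^{n+1}\times(-\infty,0]$, with $a>0$, is \emph{$\eta$-admissible} if
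\begin{enumerate}
\item $\partial_t\zeta=\cL\zeta+\lambda\zeta$ on $N$;
\item $|\nabla f|+|\nabla^2f|+|\partial_tf-\lambda f|\le\eta a$ for $f=\zeta$ and for $f=a$;
\item $|\zeta|\le a$ everywhere, and $|\zeta|\ge a/2$ wherever $a\ge1$;
\item $\zeta$ and $a$ are invariant under a subgroup $\Gamma\subset\Z^{n+1}$, and $a(\cdot,0)$ tends to $\infty$ at infinity in $\R^{n+1}/\Gamma$.
\end{enumerate}
\end{dfn}

By (2), if the pairs $(\zeta_k,a_k)$ are $\eta_k$-admissible with $\eta_k\to0$, then for any points $(x_k,t_k)$,
\begin{equation}\label{slow}
\frac{a_k(x_k+y,t_k+t)}{a_k(x_k,t_k)}\to e^{\lambda t},\qquad
\frac{\zeta_k(x_k+y,t_k+t)-e^{\lambda t}\zeta_k(x_k,t_k)}{a_k(x_k,t_k)}\to0,
\end{equation}
locally uniformly in $(y,t)\in\R^{n+1}\times(-\infty,0]$.

We will use functions $h:\R^{n+1}\to\R$ of two types.
\begin{enumerate}
\item[(I)] $h=h_0-\gamma\sum_{i=1}^{n+1}\cosh(\Lambda X_i)$. Here $\gamma,\Lambda>0$, and $h_0$ is a finite real combination of functions $e^{\xi\cdot X}$ with $\xi\in\R^{n+1}$ and $|\xi|\le\Lambda/\sqrt{n+1}-1$.
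\item[(II)] $h=h_0(X_1,\dots,X_n)-\sinh X_{n+1}$. Here $h_0$ is a real $\Z^n$-periodic trigonometric polynomial.
\end{enumerate}
Write $h=\sum_jc_je^{\xi_j\cdot X}$ with distinct $\xi_j$ and $c_j\neq0$. For $\delta>0$ and small $\epsilon$ with $1/\epsilon\in\mathbb N$, define the real functions
\begin{equation}\label{zeta}
w=\sum_jc_jw_{\epsilon\xi_j},\qquad \zeta=\delta\epsilon^{-1}e^{\lambda t}w .
\end{equation}

\begin{lem}\label{pairs}
Given $h$ and $\eta$, there is $\delta>0$ such that for all small $\epsilon$, $\zeta$ belongs to an $\eta$-admissible pair $(\zeta,a)$. In case (I), $\Gamma=\{0\}$ and $\zeta(x,t)\to-\infty$ as $|x|\to\infty$. In case (II), $\Gamma=\epsilon^{-1}\Z^n\times\{0\}$. Moreover, for each $c>0$ there is $C$, independent of $\epsilon$, such that
\begin{equation}\label{sign}
\pm\zeta(x,0)\ge-c\quad\Longrightarrow\quad\pm h(\epsilon x)\ge-C\epsilon .
\end{equation}
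\end{lem}

\begin{proof}
Constants in this proof do not depend on $\epsilon$. The function
$$G(x,t)=\sum_je^{t\operatorname{Re}\omega(\epsilon\xi_j)}\,w_{\epsilon\operatorname{Re}\xi_j}(x,0)$$
is fibred, positive, and comparable to $\sum_j|w_{\epsilon\xi_j}|$. By (\ref{blochbound}),
\begin{equation}\label{wG}
|\nabla f|+|\nabla^2f|+|\partial_tf|\le C\epsilon G\qquad\text{for }f=w,\,G .
\end{equation}

In case (I) let $Y=\epsilon|x|$ and $\ell=\Lambda/\sqrt{n+1}$. The terms of $w$ which come from the hyperbolic cosines are all negative, and their sum has size at least $C^{-1}e^{\ell Y-C\epsilon|t|}$. The other terms are at most $Ce^{(\ell-1)Y+C\epsilon|t|}$. In case (II) let $Y=\epsilon|x_{n+1}|$. Then one term has size at least $C^{-1}e^{Y-C\epsilon|t|}$, and the others are at most $Ce^{C\epsilon|t|}$. In both cases there are $c_1,C_1>0$ with
$$|w|\ge c_1G\quad\text{in the \emph{far region} }\{Y\ge C_1(1+\epsilon|t|)\},$$
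and in case (I) $w$ is negative there. Outside the far region $G\le Ce^{C\epsilon|t|}$, so $e^{\lambda t}G\le C_2$ when $\epsilon$ is small. Put
$$b=e^{\lambda t}G/(2C_2),\qquad a=\sqrt{\zeta^2+b^2}.$$

Conditions (1) and (4) of Definition \ref{admissible} are clear. By (\ref{wG}), the left side of (2) is at most $C\delta b$ for $f=\zeta$, and at most $C\epsilon b$ for $f=b$, with $C$ independent of $\delta$. For $\delta\le1$ it is therefore at most $C(\delta+\epsilon)a$ for $f=a$. We fix $\delta$ so that (2) holds for all small $\epsilon$.

In the far region $|\zeta|\ge2C_2c_1\delta\epsilon^{-1}b\ge b$ for small $\epsilon$. Outside it $b\le1/2$, so $b\le a/2$ wherever $a\ge1$. This proves (3).

Finally, $|w(x,0)-h(\epsilon x)|\le C\epsilon G(x,0)$ by (\ref{blochbound}). The comparison of terms above, applied to $h$ itself, gives $G(x,0)\le C(1+|h(\epsilon x)|)$. Thus
$$|\zeta(x,0)-\delta\epsilon^{-1}h(\epsilon x)|\le C(1+|h(\epsilon x)|),$$
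which implies (\ref{sign}).
\end{proof}

\section{$C^0$-estimates and area estimates}\label{estimates}

In this section $(\zeta,a)$ is an $\eta$-admissible pair. We estimate flows which start at a time $t_0<0$ from
$$\Omega(t_0)=\{\rho\le\zeta(\cdot,t_0)\}.$$
All constants depend only on $n$. In particular they are independent of $t_0$.

\begin{prop}\label{C0}
There are $0<a_0<1<\bar a$ such that the following holds if $\eta$ is small. Let $K_t=F_{t-t_0}(\Omega(t_0))$. Then for $t_0\le t\le0$,
\begin{enumerate}
\item $\rho<\zeta+a^{3/2}$ at every point of $K_t$ where $a\le a_0$;
\item $K_t$ contains no point where $a\ge\bar a$ and $\zeta<0$.
\end{enumerate}
The same holds with $\rho,\zeta$ replaced by $-\rho,-\zeta$.
\end{prop}

\begin{proof}
(1) Let $f=\zeta+a^{3/2}$. Where $a\le1$ we have $[f]\le Ca$. For small $\eta$ we have on $N$
$$\partial_tf-\cL f-\lambda f\ge\Big(\frac\lambda2-C\eta\Big)a^{3/2}\ge\frac\lambda4a^{3/2}.$$
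Fix $a_0$ so small that these bounds imply (\ref{strict}) wherever $a\le a_0$.

Suppose that (1) fails. The points of $K$ with $t\le0$, $a\le a_0$ and $\rho\ge f$ form a compact set modulo $\Gamma$, which does not meet $\{t=t_0\}$. Let $(x,t)$ be an earliest such point. If $a(x,t)<a_0$, then $\rho(x)=f(x,t)$ by (W1), contradicting Lemma \ref{barrier}. So $a(x,t)=a_0$.

Assume that this happens for a sequence of pairs with $\eta_k\to0$, starting times $t_{0,k}$, flows $K^k$ and points $(x_k,t_k)$. After lattice translations and passing to a subsequence, $x_k\to x_\infty$, $\zeta_k(x_k,t_k)\to s\in[-a_0,a_0]$, and
$$\tau_k:=\min\{1,\,t_k-t_{0,k}\}\to\tau .$$
The function $f_\infty(t)=se^{\lambda t}+(a_0e^{\lambda t})^{3/2}$ satisfies (\ref{strict}) for $t\le0$, and $\rho(x_\infty)\ge f_\infty(0)$. Let $Z=\limsup K^k_{t_k-\tau_k}$. By (W3), $x_\infty\in F_\tau(Z)$.

If $\tau=0$, the initial condition and (\ref{slow}) give $Z\subset\{\rho\le s\}$, so $\rho(x_\infty)\le s<f_\infty(0)$. If $\tau>0$, then (\ref{slow}) shows that $a_k(\cdot,t_k-\tau_k)\le a_0$ on larger and larger balls. Since (1) holds before time $t_k$, we get $Z\subset\{\rho\le f_\infty(-\tau)\}$. Then $\rho(x_\infty)<f_\infty(0)$ by Lemma \ref{periodic}(1). Both cases are contradictory.

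(2) Let $\alpha=\min\{a_0/2,1/16\}$ and $Z_*=\{\rho\le-\alpha/4\}$. By Lemma \ref{periodic}(2) there is $\tau_*>0$ with $F_t(Z_*)=\emptyset$ for $t\ge\tau_*$. Put $\bar a=4e^{\lambda\tau_*}$, and define $\tau_1>\tau_*$ by $\bar ae^{-\lambda\tau_1}=\alpha$.

Call a point of $K$ with $t\le0$ \emph{bad} if $a\ge\bar a$ and $\zeta<0$ there. Then $\zeta\le-a/2$, so the set of bad points is closed. It does not meet $\{t=t_0\}$, since $|\rho|\le1$. It is also compact modulo $\Gamma$. Indeed, suppose that $\zeta(x,t)<0$ and $a(x,t)$ is very large, depending on $t_0$. Then $a\ge4$, and hence $\zeta\le-2$, on $B_R(x)\times[t_0,t]$ with $R^2>2n|t_0|$. So $\Omega(t_0)$ misses $B_R(x)$, and $x\notin K_t$ by (W1). Thus if there are bad points there is an earliest one, and $a=\bar a$ there by (W1).

Assume again that this happens at points $(x_k,t_k)$ with $\eta_k\to0$. As before we may assume that $x_k\to x_\infty$, $\zeta_k(x_k,t_k)\to s\le-\bar a/2$, and
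$$\tau_k:=\min\{\tau_1,\,t_k-t_{0,k}\}\to\tau .$$
Then $x_\infty\in F_\tau(Z)$, where $Z=\limsup K^k_{t_k-\tau_k}$. After passing to a subsequence there are two cases.

If $\tau_k=\tau_1$ for all $k$, then part (1) and (\ref{slow}) give $Z\subset\{\rho\le-\alpha/2+\alpha^{3/2}\}\subset Z_*$. If $t_k-\tau_k=t_{0,k}$ for all $k$, the initial condition gives $Z\subset\{\rho\le-\frac12\bar ae^{-\lambda\tau}\}$. This set lies in $Z_*$, and it is empty if $\tau\le\tau_*$. In both cases $F_\tau(Z)=\emptyset$, a contradiction.
\end{proof}

For the rest of the section, assume that $\Gamma=\{0\}$ and that $\zeta(x,t)\to-\infty$ as $|x|\to\infty$. Then $\Omega(t_0)$ is compact.

If $\eta$ is small, $\Omega(t_0)$ is a smooth domain for almost every $t_0$. To see this, note that $a\le2$ on the set $\{\rho=\zeta\}$ in spacetime. At points of this set with $|\rho|<s_0$ we have $\nabla(\rho-\zeta)\ne0$, and at the others $|\partial_t\zeta|\ge\lambda s_0-2\eta>0$. So the set is a smooth hypersurface, and we apply Sard's theorem to the function $t$ on it.

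For such a $t_0$, let $\{\mu_t\}$ be any flow starting from $\partial\Omega(t_0)$ given by (B4). Applying Proposition \ref{C0} to $K^+$ and $K^-$, we obtain for $t\le0$
\begin{equation}\label{twosided}
\begin{gathered}
\pm(\rho-\zeta)\le a^{3/2}\ \text{ on }K^\pm\cap\{a<a_0\},\\
\pm\zeta\ge-\bar a\ \text{ on }K^\pm,\qquad a\le\bar a\ \text{ on }M .
\end{gathered}
\end{equation}
Fix $0\le\chi\in C^2_c(\R^{n+1})$ with $\chi=1$ on $B_{n+2}$. Write $\chi_x=\chi(\cdot-x)$, so that $\int_N\chi_x>0$ for all $x$.

\begin{prop}\label{area}
There are $a_*,T_*,C>0$ such that if $\eta$ is small, then
\begin{equation}\label{threehalves}
\int\chi_x\,d\mu_t\le\frac32\int_N\chi_x\qquad\text{whenever }t_0\le t\le0\text{ and }a(x,t)\le a_*,
\end{equation}
and $\mu_t(B_1(x))\le C$ for all $x$ and all $t\in[t_0+T_*,0]$.
\end{prop}

\begin{proof}
Suppose that (\ref{threehalves}) fails for a sequence of flows $\mu^k$ with $\eta_k\to0$ and $a_{*,k}\to0$. Choose a point of failure $(x_k,t_k)$ such that there is no failure at times $\le t_k-1$. We may assume that $x_k\to x_\infty$. Shift time so that $\max\{t_k-1,t_{0,k}\}$ becomes $0$ and $t_k$ becomes $\tau_k$. We may assume that $\tau_k\to\tau\in[0,1]$.

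By (\ref{slow}), $a_k\to0$ locally uniformly on $\R^{n+1}\times[0,\tau_k]$. If time $0$ is the starting time, the initial hypersurfaces are locally normal graphs of $\varphi\zeta_k$, so $\mu^k_0\to\Hn|_N$. Otherwise $\tau_k=1$, and $a_k(\cdot,0)\le a_{*,k}$ on larger and larger balls, where (\ref{threehalves}) then holds. In either case the flows subconverge to a flow $\mu$ with $\int\chi_x\,d\mu_0\le\frac32\int_N\chi_x$ for all $x$.

If $\tau=0$, we are in the first case, and (B1) gives
\begin{equation}\label{limsup}
\limsup_{k\to\infty}\int\chi_{x_k}\,d\mu^k_{\tau_k}\le\int_N\chi_{x_\infty}.
\end{equation}
If $\tau>0$, then $\mu_t$ is supported in $N$ for $t<\tau$ by (\ref{twosided}). By (B3), $\mu_t=\theta(t)\Hn|_N$ for almost every $t<\tau$. These varifolds have $\vec H=0$, so $\int\chi_x\,d\mu_t\le\int\chi_x\,d\mu_0$ by Brakke's inequality. Thus $\theta(t)\le3/2$, and hence $\theta(t)\le1$. Applying (B1) on $[t,\tau_k]$ and letting $t\uparrow\tau$, we again obtain (\ref{limsup}). This contradicts the choice of $(x_k,t_k)$ and proves (\ref{threehalves}).

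Define $T_*$ by $\bar ae^{-\lambda T_*}=a_*/2$, and take $R'$ from (B1) with $R=2$ and $T=T_*$. If $x\in M_t$, then $a(x,t)\le\bar a$. So for small $\eta$ we have $a(\cdot,t-T_*)\le a_*$ on $B_{R'}(x)$. Now (\ref{threehalves}) and (B1) give $\mu_t(B_2(x))\le C$, which proves the last assertion.
\end{proof}

From now on $\eta$ is fixed, and small enough for all the results above.

\begin{thm}\label{ancient}
As $t_0\to-\infty$, the flows starting from $\partial\Omega(t_0)$ subconverge to an ancient unit-regular Brakke flow $\{\mu_t\}$ with the following properties.
\begin{enumerate}
\item There are weak set flows $K^\pm$ which cover spacetime and satisfy $K^+\cap K^-=M$ and (\ref{twosided}). In particular every $M_t$ is compact.
\item $\mu_t(B_1(x))\le C$ for all $x$ and all $t\le0$.
\item As $t\to-\infty$, $M_t$ converges to $N$ locally smoothly and with multiplicity one.
\end{enumerate}
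\end{thm}

\begin{proof}
The limit exists and satisfies (2), by Proposition \ref{area}, (B1) and (B2). Let $K^\pm$ be subsequential limits of the corresponding sets for the approximating flows. They cover spacetime and contain $M$. Any segment joining the two approximating sets meets the approximating support, so $K^+\cap K^-=M$. The estimates (\ref{twosided}) pass to the limit, where at $t=0$ we also use (W1). This proves (1).

As $t\to-\infty$, $a(\cdot,t)\to0$ locally uniformly. By (\ref{twosided}), the time translates of $K^\pm$ converge to the two closed sides of $N$, and those of $M$ converge to $N\times\R$. By (B3) and (\ref{threehalves}), every limit flow is $N$ with multiplicity one. The convergence is smooth by (B2).
\end{proof}

\section{Reflection and multiplicity one}\label{reflection}

In this section $r$ and $\Pi$ also denote the reflection and the hyperplane $\{x_1=0\}$ in $\R^{n+2}$.

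\begin{dfn}
A set $E$ is \emph{polarized} if $r(E\cap\{x_1>0\})\subset E$ up to a null set. A Brakke flow $\{\mu_t\}$ on an open interval $I$ is \emph{polarized} if the measure $(\mu_t\times\mathcal H^1)\,dt$ is a weak limit of the corresponding measures of translating flows as in (B4), made from polarized minimizers. We allow parabolic dilations of these flows, and require that their domains exhaust $\R^{n+2}\times I$.
\end{dfn}

The class of polarized flows is invariant under parabolic dilations. By a diagonal argument it is closed under limits.

\begin{lem}\label{polar}
If $\Omega$ is polarized, then the flow in (B4) can be chosen polarized.
\end{lem}

\begin{proof}
We use the two-point rearrangement, see \cite{BS}. Given a minimizer $E$, let $E^*$ equal $E\cap rE$ in $\{x_1>0\}$ and $E\cup rE$ in $\{x_1<0\}$. Then $E^*$ is polarized and agrees with $E$ in $\{z<0\}$. The weighted perimeter in $\{x_1>0\}$ satisfies
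$$\operatorname{Per}(E\cap rE)+\operatorname{Per}(E\cup rE)\le\operatorname{Per}(E)+\operatorname{Per}(rE),$$
and $E$ and $E^*$ carry the same perimeter on $\Pi$. So $E^*$ is also a minimizer.
\end{proof}

Let $S=\partial E\subset\R^{n+2}$ have outer normal $\nu$, and write $\nu_1=\nu\cdot e_1$. Fix $0\le\phi\in C_c^\infty$ and a unit vector $e\perp e_1$. For a constant vector $v$ define
$$I_E(v)=\int_{S\cap\{x_1>0\}}\big(\nabla^S\phi+\phi\vec H\big)\cdot v,\qquad J_E=\int_\Pi \mathbf 1_E\,\partial_e\phi,$$
where $\mathbf 1_E$ is the trace of the characteristic function from $\{x_1>0\}$. The quantity $I_E$ measures the force which $S$ exerts across $\Pi$, whereas $J_E$ sees only the region $E$.

\begin{lem}\label{force}
Let $E$ be a translate in $z$ of a dilated polarized minimizer, and let $\phi$ be supported in the halfspace where $E$ is minimizing. Then
$$|I_E(e)-J_E|\le-I_E(e_1).$$
\end{lem}

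\begin{proof}
Suppose first that $S$ is smooth near $\operatorname{spt}\phi$, and let $S_\kappa=S\cap\{0<x_1<\kappa\}$. Apply the first variation formula to the vector field $\min\{1,x_1^+/\kappa\}\,\phi v$. Since $\nabla^Sx_1=e_1-\nu_1\nu$, we obtain
\begin{equation}\label{I}
I_E(e)=\lim_{\kappa\to0}\frac1\kappa\int_{S_\kappa}\phi\,\nu_1\,\nu\cdot e,\qquad
-I_E(e_1)=\lim_{\kappa\to0}\frac1\kappa\int_{S_\kappa}\phi\,(1-\nu_1^2).
\end{equation}
The divergence theorem in $E\cap\{0<x_1<\kappa\}$ gives
\begin{equation}\label{J}
J_E=\lim_{\kappa\to0}\frac1\kappa\int_{S_\kappa}\phi\,\nu\cdot e .
\end{equation}

We claim that $\nu_1\ge0$ at smooth points $p\in S\cap\Pi$. Otherwise, for small $s>0$, a neighborhood of $p+se_1$ would lie in $E$ and a neighborhood of $p-se_1$ outside it. This is impossible as $E$ is polarized. Hence $\nu_1\ge-o(1)$ on $S_\kappa\cap\operatorname{spt}\phi$ as $\kappa\to0$. On this set,
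$$(1-\nu_1)|\nu\cdot e|\le(1-\nu_1^2)\sqrt{\frac{1-\nu_1}{1+\nu_1}}\le(1+o(1))(1-\nu_1^2).$$
The inequality now follows from (\ref{I}) and (\ref{J}).

In general, the singular set of $S$ has $\Hn$-measure zero, and $S$ has locally bounded area ratios and bounded $\vec H$. So there are cutoffs $0\le\psi_i\le1$ which vanish near the singular points in $\operatorname{spt}\phi$, tend to $1$ almost everywhere on $S$ and $\Pi$, and satisfy $\int_S|\nabla\psi_i|+\int_\Pi|\nabla\psi_i|\to0$. Apply the smooth case to $\phi\psi_i$ and let $i\to\infty$.
\end{proof}

\begin{prop}\label{multone}
In the situation of (B3), suppose that $\{\mu_t\}$ is polarized and that each $\Sigma_t$ meets $\Pi$ at a point where $0.95<|\nu_1|<1$. Then $\theta(t)\le1$ for almost every $t$.
\end{prop}

\begin{proof}
Take translating flows as in the definition. By (B1) their masses are locally uniformly bounded, so (B2) applies. For almost every $t$ we obtain polarized sets $E_k$ as in Lemma \ref{force}, whose boundaries converge as varifolds to $S=\Sigma_t\times\R$ with multiplicity $\theta=\theta(t)$. Moreover $\limsup\partial E_k\subset S$, and $\int_{\partial E_k}|\vec H|^2$ is locally bounded.

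Let $p\in S\cap\Pi$ be a point as in the hypothesis. A small ball $B$ around $p$ is divided by $S$ into two parts, and $S$ is transverse to $\Pi$ in $B$. Let $E$ be the part for which $\nu_1(p)>0$, and let $\phi$ be supported in $B$.

The set $S\cap\Pi\cap B$ is null for the limit varifold. Varifold convergence and the $L^2$ bound on $\vec H$ therefore give $I_{E_k}(v)\to\theta I_E(v)$. On connected compact subsets of $B\setminus S$, the function $\mathbf 1_{E_k}$ is constant for large $k$. Since $\int_\Pi\partial_e\phi=0$, along a subsequence $J_{E_k}\to\iota J_E$ with $\iota\in\{-1,0,1\}$ independent of $\phi$ and $e$. By Lemma \ref{force},
$$|\theta I_E(e)-\iota J_E|\le-\theta I_E(e_1).$$

Along $S\cap\Pi$ write $\nu=\nu_1e_1+\sqrt{1-\nu_1^2}\,\mathbf n$. The identities (\ref{I}) and (\ref{J}) hold for any smooth $E$, so the coarea formula turns the last inequality into
$$\Big|\int_{S\cap\Pi}\phi\,(\theta\nu_1-\iota)\,\mathbf n\cdot e\Big|\le\theta\int_{S\cap\Pi}\phi\sqrt{1-\nu_1^2}.$$
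Take $e=\mathbf n(p)$ and let $\phi$ concentrate at $p$. We obtain
$$\theta\Big(\nu_1-\sqrt{1-\nu_1^2}\Big)\le1\qquad\text{at }p .$$
The bracket exceeds $0.6$, so the integer $\theta$ is at most $1$.
\end{proof}

\section{Proof of Theorems \ref{closed} and \ref{graph}}\label{proofs}

We first choose the function $h$. Call a function \emph{even} if it is invariant under $r$.

\begin{lem}\label{choice}
Let $\Sigma$ be as in Theorem \ref{closed}. After a rigid motion, $\Sigma$ meets $\Pi$ at a point where $0.95<\nu_1<1$, and it is a $C^\infty$ limit of regular level sets $\{h=0\}$, where $h$ is of type (I) and $h+\sinh X_1$ is even.
\end{lem}

\begin{proof}
Let $\Omega$ be the compact domain bounded by $\Sigma$. At a point of $\Sigma$ farthest from the origin, $\Sigma$ is strictly convex, and it meets its tangent plane only there. Move $\Sigma$ so that the outer normal at this point is $e_1$ and the point lies slightly above $\Pi$. Then $\Sigma\cap\{X_1\ge0\}$ is a small piece of a strictly concave graph $X_1=g_0(X_2,\dots,X_{n+1})$. We have $0.95<\nu_1<1$ on $\Sigma\cap\Pi$, and
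\begin{equation}\label{cap}
X\in\Omega,\ X_1>0\quad\Longrightarrow\quad rX\in\operatorname{int}\Omega .
\end{equation}

A \emph{defining function} is a smooth function which is positive in $\operatorname{int}\Omega$, negative outside $\Omega$, and has nonzero gradient on $\Sigma$. Let $d$ be one. We claim that there is an even function $g$ such that $g-\sinh X_1$ is a defining function. Local defining functions can be patched by an even partition of unity. So it suffices to construct $g$ near $\{Y,rY\}$, for each point $Y$ with $Y_1\ge0$.

If $Y_1=0$, take $g=\sinh g_0$ when $Y\in\Sigma$, and $g=\pm1$ otherwise. If $Y_1>0$, define near $Y$
$$g=\begin{cases}d+\sinh X_1&\text{if }Y\in\Omega,\\ d\circ r-\sinh X_1&\text{if }rY\notin\operatorname{int}\Omega,\\ 0&\text{otherwise,}\end{cases}$$
and extend $g$ evenly. By (\ref{cap}) the first two cases exclude each other, and in each case $g-\sinh X_1$ is a defining function near both $Y$ and $rY$. This proves the claim.

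Choose $R$ with $\Omega\subset B_R$, and let $R'=4R\sqrt{n+1}$. Polynomials are smooth limits of combinations of the functions $e^{\xi\cdot X}$, $\xi\in\R^{n+1}$. So $g$ can be approximated in $C^\infty(\overline{B}_{R'})$ by an even such combination $\tilde g$. Put $h_0=\tilde g-\sinh X_1$ and
$$h=h_0-e^{-2\Lambda R}\sum_i\cosh(\Lambda X_i).$$
As $\Lambda\to\infty$, $h\to h_0$ in $C^\infty(\overline B_R)$. For $R\le|X|\le R'$ we have $h<h_0<0$. For $|X|\ge R'$ the subtracted term is at least $\frac12e^{\Lambda|X|/(2\sqrt{n+1})}$, which exceeds $|h_0|$ for large $\Lambda$. Hence $\{h=0\}$ is a regular level set, as close to $\Sigma$ as we like.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Take $h$ from Lemma \ref{choice}, and let $\{\Sigma_t\}_{0\le t\le T}$ be the classical MCF starting from $\Sigma_0=\{h=0\}$. If $\Sigma_0$ is close to $\Sigma$ and $T$ is small, each $\Sigma_t$ is connected and meets $\Pi$ at a point where $0.95<\nu_1<1$.

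For small $\epsilon$, let $(\zeta,a)$ be given by Lemma \ref{pairs}. Since $h+\sinh X_1$ is even, Lemma \ref{bloch} gives
$$\zeta(rx,t)-\zeta(x,t)=\delta\epsilon^{-1}e^{\lambda t}\,(w_{\epsilon e_1}-w_{-\epsilon e_1})(x,t)\ge0\qquad\text{for }x_1\ge0 .$$
As $\rho$ is even, every $\Omega(t_0)$ is polarized. By Lemma \ref{polar}, the ancient flow in Theorem \ref{ancient} can be chosen polarized. Rescale it by $(x,t)\mapsto(\epsilon x,\epsilon^2t)$. Denote the result by $\{\mu^\epsilon_t\}$, with associated sets $M^\epsilon$ and $K^{\epsilon,\pm}$. This flow has properties (1) and (3) of Theorem \ref{closed}.

By (\ref{twosided}) and (\ref{sign}),
\begin{equation}\label{final}
K^{\epsilon,+}_0\subset\{h\ge-C\epsilon\},\qquad K^{\epsilon,-}_0\subset\{h\le C\epsilon\}.
\end{equation}
So $M^\epsilon_0$ lies within distance $C\epsilon$ of $\Sigma_0$, and can be covered by $C\epsilon^{-n}$ balls of radius $\epsilon$. By Theorem \ref{ancient}(2), each of these balls has mass at most $C\epsilon^n$. The total mass of $\mu^\epsilon_0$ is therefore bounded. Along a sequence $\epsilon\to0$, the flows converge for $t\ge0$ to a polarized Brakke flow $\{\mu_t\}$.

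By (\ref{final}) and (W3), for $0\le t<T$ the limits of $K^{\epsilon,+}$ and $K^{\epsilon,-}$ lie in the closed inside and the closed outside of $\Sigma_t$ respectively. These sets cover spacetime and intersect in $M^\epsilon$. It follows that the support of the limit flow is exactly $\Sigma_t$ for $0<t<T$. By (B3) and Proposition \ref{multone}, $\mu_t=\Hn|_{\Sigma_t}$ for $0<t<T$.

The sets $M^\epsilon_t$, $t\ge0$, lie in a fixed ball. So (B2) shows that on compact subintervals of $(0,T)$ the flows $M^\epsilon_t$ are classical for small $\epsilon$, and converge smoothly to $\Sigma_t$. Choose $\Sigma_0$ close to $\Sigma$, then $t>0$ small, then $\epsilon$ small, and translate time so that $t$ becomes $0$. This gives (2).
\end{proof}

\begin{rem}
Proposition \ref{C0} concerns the level set flow, so it applies to every weak solution with the same initial data. The construction therefore makes no use of non-uniqueness or of sudden loss of mass.
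\end{rem}

\begin{proof}[Proof of Theorem \ref{graph}]
On any given compact set, $f$ agrees with a smooth function which is periodic with a large period. By scaling, it is enough to treat a $\Z^n$-periodic $f$. Take $h$ of type (II), with $h_0$ close to $\sinh f$ in $C^\infty$. Then $\{h=0\}$ is the graph of $f_0=\sinh^{-1}h_0$, which is close to $f$. Let $(\zeta,a)$ be given by Lemma \ref{pairs}.

Since $n\ge3$, the functions $\rho$ and $p_\xi$ are independent of $x_{n+1}$. By (\ref{zeta}), $\partial_{n+1}\zeta<0$, and $\zeta\to\mp\infty$ as $x_{n+1}\to\pm\infty$. So for every $j\in\mathbb N$, $\Omega(-j)$ is the subgraph of a smooth $\Gamma$-periodic function on $\R^n$. Let $v_j$ be the periodic graphical MCF starting from this function at time $-j$. It is smooth for all later times \cite{EH}.

The subgraph and the supergraph of $v_j$ are weak set flows. By Proposition \ref{C0}(2), $a\le\bar a$ on the graph of $v_j$ for $t\le0$. Together with the maximum principle for $t\ge0$, this bounds $|v_j|$ on compact time intervals, independently of $j$. The interior gradient estimate \cite{CoM} and the higher order estimates \cite{EH} now show that a subsequence converges smoothly to a solution $v$ on $\R^n\times\R$. At $t=0$ we have $|\zeta|\le\bar a$ on the graph of $v$.

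The rescaled solution $u^\epsilon(y,t)=\epsilon v(y/\epsilon,t/\epsilon^2)$ is $\Z^n$-periodic. By (\ref{sign}), $|h|\le C\epsilon$ on its graph at time $0$, so $|u^\epsilon(\cdot,0)-f_0|\le C\epsilon$. Let $u$ be the graphical MCF starting from $f_0$. The maximum principle gives $|u^\epsilon-u|\le C\epsilon$ for $t\ge0$. By the interior estimates, $u^\epsilon(\cdot,t)\to u(\cdot,t)$ in $C^\infty$ for every $t>0$. We conclude by choosing $f_0$ close to $f$, then $t$ small, then $\epsilon$ small, and translating time.
\end{proof}

\end{document}
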